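# Logarithmic Slowing Down of the Multigrid W-Cycle and Its Absence for the Staging Algorithm in PIMC Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the integrated autocorrelation time $\tau$ of the virial energy estimator grows with the number $L$ of beads in path integral Monte Carlo (PIMC) simulations. For every confining polynomial potential and every temperature we prove that $\tau$ has exact order $L$ for the multigrid V-cycle and exact order $\log L$ for the W-cycle, both with piecewise constant interpolation. The W-cycle therefore does not remove slowing down, and every sequence of multigrid sweeps needs at least order $L\log^2L$ operations per independent measurement. For the staging algorithm, $\tau$ is bounded precisely when the segment length is of order $L$, and the cost is then of order $L$.

## 1 Introduction

Local updates of a discretized path integral become inefficient in the continuum limit, because the correlation length grows in proportion to the number $L$ of beads. Two standard remedies are multigrid Monte Carlo [1,2] and staging [3]. Janke and Sauer [4] compared them numerically for a convex quartic potential and a double well. Fits of the form $\tau\propto L^z$ gave $z=0.959(54)$ and $0.808(42)$ for the V-cycle, $z=0.128(12)$ and $0.0467(86)$ for the W-cycle, and values consistent with zero for staging. They concluded that both methods solve the slowing down problem, while noting that a weak growth for the W-cycle could not be excluded. The same conclusion was drawn in [5].

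For multigrid methods, the rigorous theory known to us concerns Gaussian measures [1,6]. The W-cycle with piecewise constant interpolation has been regarded as free of slowing down in that case (see the account in [7]). Mendes and Sokal [7] were therefore unable to explain the logarithmic growth they measured in a one-dimensional $\sigma$-model. From deterministic multigrid theory it is known that a two-grid convergence factor of $1/2$ is the borderline for the W-cycle [8], and this is the factor by which such a coarse correction reduces a smooth error.

For staging, the nearest results concern other samplers. These are exact block updates of diffusion bridges [9], global Metropolis proposals [10], and Hamiltonian or Langevin dynamics [11]. They do not cover Metropolis updates of segments in a quartic potential.

In this letter we replace the fitted exponents by theorems. They apply to anharmonic potentials, to Metropolis updates, and to the deterministic order in which a multigrid cycle visits its grids.

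## 2 The Algorithms

Let $\epsilon=\beta/L$. For periodic paths put
$$(x,y)=\epsilon\sum_i x_iy_i,\qquad (Dx)_i=\frac{x_i-x_{i-1}}{\epsilon},\qquad \Delta=-D^TD,\qquad \|y\|_1^2=\|y\|^2+\|Dy\|^2 .$$
Note that $\|y\|_\infty\le C\|y\|_1$. The paths are distributed according to $\pi\propto e^{-S}$, where
$$S=\tfrac12\|Dx\|^2+U(x),\qquad U(x)=\epsilon\sum_iV(x_i).$$
Expectations are written $\langle\cdot\rangle$. The potential $V$ is a polynomial of even degree $p\ge2$ with positive leading coefficient. It is thus the sum of a uniformly convex function and a bounded one, and $V''\ge-\kappa$ for some $\kappa\ge0$. After adding a constant, $V\ge1$.

For the multigrid method let $L=2^n$. A block of level $k$, $0\le k\le n$, is a set $B=\{e,\dots,e'-1\}$, where $e$ is a multiple of $2^k$ and $e'=e+2^k$. A block update proposes $x\to x+z1_B$, with $z$ uniform in $[-\omega\sqrt\epsilon,\omega\sqrt\epsilon]$, and applies the Metropolis rule. Here $\omega>0$ is fixed. A sweep updates each block of one level once, in any fixed order.

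A call at level $k$ consists of a fixed positive number of presweeps, then $\gamma$ calls at level $k+1$ if $k<n$, and then a fixed number of postsweeps, possibly zero. A cycle is one call at level $0$. The V-cycle has $\gamma=1$ and the W-cycle has $\gamma=2$.

A staging move of length $j$, $2\le j\le L/2$, chooses $s$ uniformly and keeps $x_s$ and $x_{s+j}$. For the beads in between it proposes $y=\hat x+\zeta$. Here $\hat x$ is the straight line joining the end points, and $\zeta$ is a Brownian bridge of duration $j\epsilon$ sampled on the grid. The proposal is accepted with probability $\min(1,e^{U(x)-U(y)})$. A staging sweep consists of $\lfloor L/(j-1)\rfloor\le2L/j$ moves.

## 3 Results

We consider observables
$$f=\frac1L\sum_iF(x_i),\qquad \bar f=f-\langle f\rangle,$$
where $F$ is a polynomial of even degree at least two with positive leading coefficient. The virial estimator is the case $F=V+\frac12xV'$. Both potentials of [4] are included.

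Let $A(k)$ be the normalized equilibrium autocorrelation function, with one measurement per cycle or staging sweep. Put
$$\tau=\tfrac12+\sum_{k\ge1}A(k),\qquad \sigma^2=2\tau\langle\bar f^2\rangle .$$
The series is understood in Abel's sense, with $A(k)$ replaced by $\lambda^kA(k)$ and $\lambda\uparrow1$. All our bounds hold for both the upper and the lower limit. The letters $c,C$ denote positive constants independent of $L$ and $j$, and $L$ is assumed large.

**Theorem.**

**(a)** *For staging, $\tau_{\rm s}\ge c(L/j)^2$ for all $j$. For each $\theta>0$, $\tau_{\rm s}\le C(\theta)$ whenever $j\ge\theta L$.*

**(b)** *The spectral gap of a staging sweep is at most $C\min(L/j^2,\,j^2/L^2)\le CL^{-1/2}$.*

**(c)** *For the V-cycle and the W-cycle,*
$$cL\le\tau_{\rm v}\le CL,\qquad c\log L\le\tau_{\rm w}\le C\log L .$$

**(d)** *Let a cycle be any fixed sequence of multigrid sweeps, containing $N$ block updates in total. The updates may be Metropolis updates of arbitrary widths or heat-bath updates. Then*
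$$N\tau\ge cL\log^2L,$$
*with $c$ depending only on $V$, $F$ and $\beta$.*

We first collect some equilibrium estimates and a general bound on $\sigma^2$. We then treat staging, and finally the multigrid cycles.

### 3.1 Equilibrium estimates and a bound for ordered updates

Let $\pi_0$ be the Gaussian measure for a potential $mx^2/2$, with $m>0$ so small that $V-mx^2/2$ is bounded below. Jensen's inequality for the normalization gives $d\pi/d\pi_0\le C$. Also $d\pi/d\pi_0\ge c(R)$ on $\{\|x\|_\infty\le R\}$.

The covariance of $\pi_0$ is $(-\Delta+m)^{-1}$. Together with Kolmogorov's continuity estimate this gives, for every $q$ and every fixed path $\varphi$,
$$\langle\|x\|_\infty^q\rangle\le C_q,\qquad \langle(\varphi,Dx)^2\rangle\le C\|\varphi\|^2. \tag{1}$$

Put $\chi_i=\sin(2\pi i/L)$ and $\xi_0=(\chi,Dx)=(D^T\chi,x)$. Since $\|D^T\chi\|_\infty\le C$ and $f\ge c\|x\|^2-C$, there is a constant $R$ such that $\bar f\ge1$ whenever $|\xi_0|\ge R$. Define the 1-Lipschitz function
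$$H(\xi)=\min\big(1,(|\xi|-R)_+\big).$$
Under $\pi_0$ the variable $\xi_0$ is Gaussian with variance at least $c$. The lower bound on the density therefore gives
$$\langle\bar fH(\xi_0)\rangle\ge\pi(|\xi_0|\ge R+1)\ge c. \tag{2}$$
In particular $c\le\langle\bar f^2\rangle\le C$, so $\tau$ and $\sigma^2$ have the same order.

A cycle or sweep has transition operator $P=P_1\cdots P_N$, with each $P_t$ reversible. Moreover,
$$P_t\ge-\tfrac12 . \tag{3}$$
To see this, use the slicing argument of [12]. For a target density $\mu$ relative to the measure preserved by the proposal, write
$$\min(\mu(z),\mu(z'))=\int_0^\infty1_{\mu(z)>a}\,1_{\mu(z')>a}\,da .$$
This shows that a non-positive lower bound on the proposal operator carries over to the Metropolis operator. A uniform proposal has Fourier transform at least $-1/2$. Staging proposals and heat-bath updates are projections, so for these $P_t\ge0$.

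Let $\mathcal E_t(g)=\langle g(1-P_t)g\rangle$. This is half the mean square change of $g$ in update $t$. The following lemma adapts the telescoping used for successive subspace corrections [13]. Other variational formulas for non-reversible chains are given in [14].

**Lemma 1.** *For every $g\in L^2(\pi)$,*
$$\sigma^2\ge\frac{\langle\bar fg\rangle^2}{2\sum_t\mathcal E_t(g)}. \tag{4}$$
*Suppose that $\bar f=\sum_tf_t$, where $\langle f_tg\rangle^2\le a_t\,\mathcal E_t(g)$ for all $g$. Choose any $G_1\in L^2(\pi)$ and put $G_t=G_1+\sum_{s<t}f_s$. Then*
$$\sigma^2\le16\sum_ta_t+16\sum_t\mathcal E_t(G_t)+4|\langle G_1\bar f\rangle|. \tag{5}$$

*Proof.* Let $u=(1-\lambda P)^{-1}\bar f$, $u_N=u$ and $u_{t-1}=P_tu_t$. The Abel approximation to $\sigma^2$ is
$$\sigma_\lambda^2=2\langle\bar fu\rangle-\langle\bar f^2\rangle=\langle u^2\rangle-\lambda^2\langle(Pu)^2\rangle=\sum_t\langle u_t(1-P_t^2)u_t\rangle+(1-\lambda^2)\langle(Pu)^2\rangle .$$
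By (3), $\sum_t\mathcal E_t(u_t)\le2\sigma_\lambda^2$. Also $(1-\lambda)\langle(Pu)^2\rangle\le\sigma_\lambda^2$. Hence, for fixed $g$,
$$\sum_t\langle g(1-P_t)u_t\rangle=\langle g(1-P)u\rangle=\langle g\bar f\rangle+o(1)\sigma_\lambda\qquad(\lambda\uparrow1).$$
The Cauchy–Schwarz inequality for $\sum_t\mathcal E_t$ now gives (4).

Next, $u-u_t=\sum_{s>t}(1-P_s)u_s$, and so
$$\langle\bar fu\rangle=\sum_t\langle f_tu_t\rangle+\sum_t\langle G_t(1-P_t)u_t\rangle-\langle G_1(1-P)u\rangle .$$
Since $\sigma_\lambda^2\le2\langle\bar fu\rangle$, we obtain
$$\sigma_\lambda^2\le2\sqrt2\,\sigma_\lambda\Big[\Big(\sum_t a_t\Big)^{1/2}+\Big(\sum_t\mathcal E_t(G_t)\Big)^{1/2}+o(1)\Big]+2|\langle G_1\bar f\rangle| .$$
This implies (5). ∎

### 3.2 The staging algorithm

Let $\hat P$ be the operator of one move and $\mathcal E$ its Dirichlet form.

**Lower bound in (a).** Inside a segment, $x_i-\hat x_i=(\varphi,Dx)$ with $|\varphi|\le1$ supported on the segment. By (1), its mean square is at most $Cj\epsilon$. The path after the move has the same distribution and the same end points. So the mean square change of $\xi_0=(D^T\chi,x)$ is at most $C(j\epsilon)^3$, and for a sweep
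$$\sum_t\mathcal E_t(H(\xi_0))\le C(j/L)^2. \tag{6}$$
Now apply (2) and (4).

**Upper bound in (a).** Let $j\ge\theta L$, and allow constants to depend on $\theta$. We combine a drift inequality with a coupling, following the usual route from Lyapunov functions to Poincaré inequalities [15].

*Step 1: drift.* We claim that for some constant $U_0$,
$$\hat PU\le U-1+2\cdot1_{\mathcal K},\qquad\mathcal K=\{U\le U_0\}. \tag{7}$$
Uphill proposals contribute at most $\max_{a>0} ae^{-a}<1$ to $\hat PU-U$. Downhill proposals are always accepted. It therefore suffices to show that the mean decrease $\mathcal G(x)=E\,(U(x)-U(y))_+$ is at least $2$ when $U(x)$ is large.

Let $U_s$ be the part of $U$ belonging to the interior of the segment, and put $\rho_s=\max(|x_s|,|x_{s+j}|)$. Write $\operatorname{av}$ for the average over $s$. Since $V$ is convex up to a bounded term,
$$\operatorname{av}U_s(\hat x)\le\epsilon(j-1)\operatorname{av}\frac{V(x_s)+V(x_{s+j})}2+C=\operatorname{av}U_s(x)+C. \tag{8}$$

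With probability at least $c$, the proposal satisfies
$$U_s(y)\le U_s(\hat x)-c\rho_s^{p-1}+C. \tag{9}$$
For bounded $\rho_s$ this is clear. Otherwise suppose $x_s=\rho_s$; the other cases are analogous. On the first quarter of the segment $\hat x_i\ge\rho_s/2$, so $V'(\hat x_i)\ge c\rho_s^{p-1}$.

Let $h$ be a tent of height one on that quarter. For fixed $a\in(0,1)$, the event $\|\zeta+h\|_\infty\le a$ has probability at least $c(a)$, because $j\epsilon\in[\theta\beta,\beta/2]$. On this event Taylor's formula gives
$$U_s(y)-U_s(\hat x)\le-c\rho_s^{p-1}+Ca\rho_s^{p-1}+C\rho_s^{p-2}.$$
Choosing $a$ small proves (9). Consequently
$$\mathcal G\ge c\operatorname{av}\big(U_s(x)-U_s(\hat x)+c\rho_s^{p-1}-C\big)_+ . \tag{10}$$

Dropping the positive part and using (8), we find $\mathcal G\ge2$ once $\operatorname{av}\rho_s$ exceeds some constant $A$.

If instead $\operatorname{av}\rho_s\le A$, then $\rho_s>4A/\theta$ for at most a fraction $\theta/4$ of all $s$. We have $U_s\le U$ and $\operatorname{av}U_s\ge\theta U/2$. The remaining $s$ therefore contribute at least $\theta U/4$ to $\operatorname{av}U_s(x)$. For these $s$, $U_s(\hat x)\le C$, so (10) gives $\mathcal G\ge cU-C$. This proves (7).

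*Step 2: coupling.* We show that two chains started at $x,x'\in\mathcal K$ can be made to coincide after a bounded number $M$ of moves, with probability at least $c$. Both chains use the same segments.

Suppose the end points of a segment are bounded in both paths. Let $d$ be the piecewise linear function which equals $x'-x$ at the two ends and vanishes on the middle half. Then $y+d$ and $y'$ are Gaussian with equal covariance, and the difference of their means has bounded kinetic action. So with probability at least $c$ we can arrange that $y'=y+d$ and that both proposals are bounded. Both are then accepted with probability at least $c$.

For a large constant $A'$, at most $j/32$ beads of $x$ or $x'$ exceed $A'$ in modulus. Require that the successive segments avoid these beads as end points and satisfy
$$j/4\le s_{k+1}-s_k\le j/2 .$$
Each such choice has probability at least $\theta/8$. Every end point then has either a bounded original value or a bounded value written by an earlier move.

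After $k$ successful moves the paths agree on $[s_1+j/4,\,s_k+3j/4]$, because each new left end point lies in the region of agreement. This continues until the first $k$ with $s_k+j\ge L+s_1+j/4$. For that segment both end points lie in the region of agreement. Thus $d=0$, and the move makes the paths identical. We may take $M=\lceil4/\theta\rceil+2$.

*Step 3: conclusion.* The coupling implies, for $x,x'\in\mathcal K$,
$$c\,(g(x)-g(x'))^2\le\int\hat P^M(x,dy)(g(x)-g(y))^2+\int\hat P^M(x',dy)(g(x')-g(y))^2 .$$
Subtract a constant from $g$ so that $\langle g1_{\mathcal K}\rangle=0$. Integrating over $\mathcal K\times\mathcal K$ and using $1-\hat P^M\le M(1-\hat P)$ gives $\langle g^21_{\mathcal K}\rangle\le C\mathcal E(g)$.

Reversibility and the inequality
$$2g(x)g(y)\le g(x)^2\frac{U(y)}{U(x)}+g(y)^2\frac{U(x)}{U(y)}$$
give $\langle g^2(U-\hat PU)/U\rangle\le\mathcal E(g)$. With (7) and $U\ge\beta$ we obtain $\langle g^2/U\rangle\le C\mathcal E(g)$. Hence
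$$\langle\bar fg\rangle^2\le C\langle U\bar f^2\rangle\,\mathcal E(g).$$
Apply (5) with $f_1=\bar f$, $G_1=-\bar f$, and $f_t=0$ for $t>1$. This yields $\sigma^2\le C\langle U\bar f^2\rangle\le C$.

**Proof of (b).** The bound $Cj^2/L^2$ follows from (6), since $H(\xi_0)$ has variance at least $c$ by (2).

For the other bound choose at most $3L/j$ marked beads so that the interior of every segment contains one. Consider the set of paths within distance one of $0$ at the marked beads and within distance one of $R'$ at all other beads. Let $R'\to\infty$ at fixed $L$. The measure of this set tends to zero.

If neither end point of a segment is marked, the proposal raises $U$ by at least $\epsilon V(R')-O(R'^{\,p-1})$ in probability. Its acceptance probability therefore tends to zero. So the set is left with probability at most $6/j+o(1)$ per move, and at most $12L/j^2+o(1)$ per sweep. Its indicator, used as a trial function, gives the bound. ∎

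### 3.3 Lower bounds for the multigrid method

A shift by $z$ of a block of level $k<n$ changes $(\varphi,Dx)$ by $z(\varphi_e-\varphi_{e'})$. A shift of the whole path does not change it. The displacement $z$ is the change of $x_e-x_{e-1}$, so (1) and stationarity give $\langle z^2\rangle\le C\epsilon$, whatever the proposal width. Thus
$$\mathcal E_B\big(H((\varphi,Dx))\big)\le C\epsilon\,(\varphi_e-\varphi_{e'})^2. \tag{11}$$

For the V-cycle take $\varphi=\chi$. The sum of (11) over a cycle is at most
$$C\epsilon\sum_{k<n}2^{n-k}4^{k-n}\le C/L .$$
By (2) and (4), $\tau_{\rm v}\ge cL$.

For (d) we suppress the links on which the coarse grids act. Let $\nu(i)$ be the largest $l\le n$ such that $2^l$ divides $i$, and put
$$\varphi_i=\Big(1-\frac{\nu(i)}n\Big)\chi_i,\qquad\xi=(\varphi,Dx).$$
The mean of $\nu(i)^2$ over $i$ is bounded, so $\|\varphi-\chi\|\le C/n$. By (1) and (2), $\langle\bar fH(\xi)\rangle\ge c$ for large $n$.

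One end of a block of level $k<n$ has $\nu=k$. The other has $\nu=k+r$ with $r\ge1$, and a given $r$ occurs for at most a fraction $2^{1-r}$ of the blocks. Moreover,
$$|\varphi_e-\varphi_{e'}|\le\frac rn+\frac{n-k}n\,2\pi\,2^{k-n}\le\frac{r+\pi}n .$$
The mean of (11) over any sweep is therefore at most $C\epsilon/n^2$. For the whole cycle,
$$\sum_t\mathcal E_t(H(\xi))\le\frac{CN}{Ln^2}.$$
Now (4) proves (d). A W-cycle has $N\le CLn$, so $\tau_{\rm w}\ge cn$. ∎

### 3.4 Upper bounds for the multigrid method

We write $\bar f$ as the divergence of a vector field, distribute this field over the updates of a cycle, and apply (5).

Gradients refer to the inner product $(\cdot,\cdot)$, and higher derivatives are measured in Hilbert–Schmidt norm. The Hessian of $S$ is $K=-\Delta+V''(x)$. For a vector field $y(x)$ put
$$\delta(y)=(y,\nabla S)-\operatorname{tr}\nabla y .$$
Integration by parts and differentiation give
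$$\langle g\,\delta(y)\rangle=\langle(y,\nabla g)\rangle,\qquad\langle\delta(y)^2\rangle\le\langle(y,Ky)+\|\nabla y\|^2\rangle,\qquad\partial_h\delta(y)=(Kh,y)+\delta(\partial_hy). \tag{12}$$
The symbol $\Phi$ stands for a weight $C(1+\epsilon\sum_ix_i^{2q})$, where $C$ and $q$ may increase from line to line. Products of such weights are bounded by such a weight.

**Lemma 2.** *There is a smooth field $v$ with $\delta(v)=\bar f$ such that, with $w=\nabla v$ and for every $\Phi$,*
$$\big\langle\Phi\,(\|v\|_1^2+\|w\|^2)\big\rangle+\big\langle\|\Delta v\|^2+\|Dw\|^2+\|\nabla w\|^2\big\rangle\le C .$$

*Proof.* Let $\mathcal L=-\delta\nabla$ and $T_t=e^{t\mathcal L}$. We use three standard facts [16].

- A uniformly convex action has a spectral gap at least equal to its convexity constant.
- A bounded perturbation of the action reduces the gap by at most the factor $e^{-\mathrm{osc}}$, where osc is its oscillation.
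- If $K\ge-\kappa$, then $\|\nabla T_tg\|\le e^{\kappa t}T_t\|\nabla g\|$ and $\|\nabla T_1g\|^2\le C(\kappa)\,T_1(g^2)$.

By the first two facts, $\mathcal L$ has a gap at least $c$; the same splitting of $V$ is used by Ye and Zhou [11]. Interpolation and (1) show that $T_t\bar f$ decays exponentially in every $L^q(\pi)$, $2\le q<\infty$, uniformly in $L$. By the third fact, the field
$$v=\nabla\int_0^\infty T_t\bar f\,dt$$
satisfies $\langle\|v\|^q\rangle\le C_q$. Also $\delta(v)=\bar f$, and $v$ is smooth by elliptic regularity.

Differentiating gives the Helffer–Sjöstrand equations [17]
$$-\mathcal Lv+Kv=\nabla f,\qquad-\mathcal Lw+Kw+wK=\operatorname{diag}\Lambda,$$
where $\nabla f=F'(x)/\beta$ and $\Lambda_i=F''(x_i)/\beta-V'''(x_i)v_i$.

We test these equations three times. Each test is made with a squared cutoff in $x$, which is removed at fixed $L$. The cutoff errors vanish because the derivatives of the preceding order are already square integrable.

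Testing the first equation with $\Phi v$ gives
$$\langle\Phi(\|w\|^2+\|Dv\|^2)\rangle\le\big\langle\Phi(\kappa\|v\|^2+\|v\|\|\nabla f\|)+\|\nabla\Phi\|\|v\|\|w\|\big\rangle .$$
Absorbing $\|w\|$ and using (1) bounds the left side. Testing with $-\Delta v$ gives
$$\langle\|Dw\|^2+\|\Delta v\|^2\rangle\le\langle\|\nabla f-V''v\|^2\rangle\le C .$$

Finally, apply $\|y\|_\infty\le C\|y\|_1$ to the columns of $w$. This yields $|\operatorname{tr}(w\operatorname{diag}\Lambda)|\le C\|\Lambda\|(\|w\|+\|Dw\|)$. Testing the second equation with $w$ therefore gives
$$\langle\|\nabla w\|^2\rangle\le\big\langle2\kappa\|w\|^2+C\|\Lambda\|(\|w\|+\|Dw\|)\big\rangle\le C .\qquad∎$$

Write $\partial_B$ for the derivative in the direction $1_B$.

**Lemma 3.** *For the Metropolis update of a block $B$,*
$$\mathcal E_B(G)\le C\epsilon\,\langle(\partial_BG)^2\rangle. \tag{13}$$
*If $B$ has level $k<n$, then for every smooth scalar function $\alpha$,*
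$$\langle g\,\delta(\alpha1_B)\rangle^2\le\big\langle\Phi\,\big(\alpha^2/\epsilon+(\partial_B\alpha)^2\big)\big\rangle\,\mathcal E_B(g). \tag{14}$$

*Proof.* Let $\mu(z)$ be the conditional density on the line $x+\sqrt\epsilon\,z1_B$. On every level, $(-\log\mu)''\ge-\kappa\beta\epsilon$. So if $|z-z'|\le\omega$, then $\min(\mu(z),\mu(z'))\le C\mu(z'')$ for all $z''$ between them. Writing the increment of $G$ as an integral and applying Cauchy–Schwarz proves (13).

For $k<n$ and large $L$,
$$(-\log\mu)''=2+\epsilon^2\sum_{i\in B}V''(x_i+\sqrt\epsilon z)\ge1 .$$
The mode $z_*$ therefore satisfies $\sqrt\epsilon|z_*|\le\epsilon|\partial_BS(x)|\le C(1+\|x\|_\infty)^{p-1}$. Within distance one of $z_*$, the second derivative is at most $C(1+\epsilon\|x\|_\infty^{2q})\le\Phi(x)$. Hence $\ell=1/\max\mu$, which is constant on the line, obeys
$$\Phi(x)^{-1/2}\le\ell\le\sqrt{2\pi}.$$

We show that the Metropolis chain on the line has gap at least $c\ell^2$. Put $h=\min(\omega,\ell)/2$. Let $I_0$ be the superlevel interval of $\mu$ of length $h$, and tile the line by its translates $I_i$.

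By log-concavity, the mass beyond a point $z$, away from the mode, is at most $\ell\mu(z)$ times the mass on that side of the mode. It follows that $\mu\ge1/(2\ell)$ on $I_0$, and that the mass beyond $I_i$ is at most $\ell\inf_{I_i}\mu$.

Let $g_i$ be the Lebesgue mean of $g$ on $I_i$. For $i\ge1$,
$$J_i:=\int_{I_i}|g-g_{i-1}|\,\mu\le\frac1h\int_{I_i}\int_{I_{i-1}}|g(z)-g(z')|\min(\mu(z),\mu(z'))\,dz'dz .$$
The product of $|g_i-g_{i-1}|$ and the mass beyond $I_i$ is at most $(\ell/h)J_i$. The same holds on the other side of the mode. The integral $\int_{I_0}|g-g_0|\mu$ obeys the same bound as $J_i$, over $I_0\times I_0$ and with a factor two. Telescoping, and using $h\ge c\ell$, gives
$$\int|g-g_0|\,\mu\le\frac C\ell\iint_{|z-z'|\le\omega}|g(z)-g(z')|\min(\mu(z),\mu(z'))\,dz\,dz' .$$
The conductance is thus at least $c\ell$. By Cheeger's inequality [18], the gap is at least half its square.

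The function $\delta(\alpha1_B)$ has mean zero on each line. So the left side of (14) is at most $C\langle\ell^{-2}\delta(\alpha1_B)^2\rangle\,\mathcal E_B(g)$. Integration by parts along the lines gives
$$\langle\ell^{-2}\delta(\alpha1_B)^2\rangle=\big\langle\ell^{-2}\big(\alpha^2(1_B,K1_B)+(\partial_B\alpha)^2\big)\big\rangle .$$
Since $(1_B,K1_B)\le\Phi/\epsilon$, this proves (14). ∎

**Distributing the field.** Put
$$\Gamma=\sum_{k<n}(2/\gamma)^k .$$
This equals $L-1$ for the V-cycle and $n$ for the W-cycle. We must prove $\sigma^2\le C\Gamma$.

For $k<n$ let $Q_k$ be the averaging operator over blocks of level $k$. Set $Q_n=0$, $W_k=Q_k-Q_{k+1}$ and $W_n=0$. The $W_k$ are mutually orthogonal projections with sum one. Let $\Pi$ be the restriction to any union of blocks of level $k$.

The Poincaré inequality on a block gives $\|W_ky\|\le C2^k\epsilon\|y\|_1$. A path $y$ that is constant on blocks of level $k$ satisfies $\|Dy\|\le2^{1-k/2}\epsilon^{-1}\|y\|$. Writing $Q_k=1-\sum_{l<k}W_l$, we obtain
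$$\|D\Pi W_ky\|+\|DQ_ky\|\le C2^{k/2}\|y\|_1. \tag{15}$$
Estimating the jumps directly also gives
$$\|D\Pi W_ky\|_\infty+\|DQ_ky\|_\infty\le C2^k(\|y\|_\infty+\|Dy\|_\infty). \tag{16}$$

In the first sweep of each call at level $k<n$, assign to the update of $B$ the function
$$f_t=\delta\big(\gamma^{-k}(W_kv)_B\,1_B\big),$$
where $(\cdot)_B$ is the constant value on $B$. Assign $f_t=0$ to all other updates. There are $\gamma^k$ calls at level $k$, so $\sum_tf_t=\delta(v)=\bar f$.

The indicators $1_B$ of one level are orthogonal, with $\|1_B\|^2=2^k\epsilon$. Thus (14) and Lemma 2 give
$$\sum_ta_t\le C\sum_{k<n}\gamma^{-k}\big\langle\Phi\,(2^k\|v\|_1^2+\|W_kw\|^2)\big\rangle\le C\Gamma. \tag{17}$$

A complete call at level $k$ uses the field $\gamma^{-k}Q_kv$. Just before an update $t$ at level $k$, the unused part of $v$ is therefore
$$\Big(\gamma^{-k}M_t+\sum_{l=1}^kb_l\gamma^{-l}Q_l\Big)v .$$
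In presweeps $M_t=Q_k-\Pi_tW_k$, where $\Pi_t$ restricts to the blocks already treated in the present call. In postsweeps $M_t=0$. The bit $b_l$ is one if the enclosing call at level $l$ is the first of two, and zero otherwise.

We use the free choice of $G_1$ to center these bits. Put $G_t=-\delta(R_tv)$, where
$$R_t=\gamma^{-k}M_t+(\gamma-1)\Big[\sum_{l=1}^k\big(b_l-\tfrac12\big)2^{-l}Q_l-\tfrac12\sum_{k<l<n}2^{-l}Q_l\Big]. \tag{18}$$
This differs from the operator above by a term independent of $t$, so $G_{t+1}-G_t=f_t$.

The operators $R_t$ are uniformly bounded in the norms $\|\cdot\|$ and $\|\cdot\|_\infty$. By (15),
$$\|DR_ty\|^2\le C(2/\gamma)^k\|y\|_1^2. \tag{19}$$
Also $|\langle G_1\bar f\rangle|=|\langle(R_1v,\nabla f)\rangle|\le C$.

**Summing over the cycle.** By (12) and (13),
$$\mathcal E_t(G_t)\le C\epsilon\,\big\langle(D1_B,DR_tv)^2+(1_B,V''R_tv)^2+\delta(R_tw1_B)^2\big\rangle. \tag{20}$$

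Summed over one sweep, the second term in the bracket is at most $2^k\epsilon\,\Phi\|v\|_1^2$. For the third term use (12), (19), and
$$(y,Ky)\le C\|y\|_1^2+\Phi\|y\|^2 .$$
By orthogonality of the $1_B$, its expected sum over a sweep is at most
$$C(2/\gamma)^k\,2^k\epsilon\,\big\langle\|Dw\|^2+\Phi\|w\|^2+\|\nabla w\|^2\big\rangle .$$
There are at most $C\gamma^k$ sweeps at level $k$. So these two terms contribute at most $C\epsilon^2\sum_{k\le n}4^k\le C$ to $\sum_t\mathcal E_t(G_t)$.

The first term vanishes for $k=n$. For $k<n$ we have $(D1_B,Dy)=(Dy)_e-(Dy)_{e'}$. Put $Z=\|v\|_1+\|\Delta v\|$, so that
$$\|v\|_\infty+\|Dv\|_\infty\le CZ,\qquad\langle Z^2\rangle\le C .$$
We treat the three parts of (18) separately.

(i) By (16), the part $\gamma^{-k}M_t$ contributes at most $C(2/\gamma)^kZ$ to $|(D1_B,DR_tv)|$. Its total contribution is at most
$$C\epsilon\sum_{k<n}\gamma^k\,\frac L{2^k}\,(2/\gamma)^{2k}\le C\Gamma .$$
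This finishes the V-cycle. The remaining parts occur only for the W-cycle, which makes at most $CL$ updates on each level.

(ii) The quantity $(DQ_lv)_i$ vanishes unless $l\le\nu(i)$. In that case $2^{-l}(DQ_lv)_i$ is an average of $Dv$ around $i$, with triangular weights independent of $i$. So the terms with $l>k$ are bounded in total by $CrZ$, where $r$ is as in Section 3.3. The mean of $r^2$ over a sweep is bounded. These terms contribute at most $C\epsilon L$ per level, and $Cn$ altogether.

(iii) The terms with $l\le k$ have the form $\sum_{l=1}^k(b_l-\frac12)d_l$. Here $d_l$ is the difference of the two averages at $e$ and $e'$. It depends on $B$ but not on the call, and
$$|d_l|\le\max_i|(Dv)_{i+2^k}-(Dv)_i|\le(2^k\epsilon)^{1/2}\|\Delta v\| .$$
The $2^k$ calls run through every value of $(b_1,\dots,b_k)$ exactly once, so the cross terms cancel on averaging over calls. The mean square is
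$$\tfrac14\sum_{l\le k}d_l^2\le k\,2^k\epsilon\,Z^2 .$$
The total contribution is at most $C\epsilon L\sum_{k<n}k\,2^k\epsilon\le Cn$.

Thus $\sum_t\mathcal E_t(G_t)\le C\Gamma$. Together with (17) and (5), this gives $\sigma^2\le C\Gamma$ and completes the proof of the theorem. ∎

## 4 Discussion

The table summarizes the orders of growth. For the multigrid cycles the cost is counted in block updates.

| Algorithm | $\tau$ | Cost per cycle or sweep | Cost per independent measurement |
|---|---|---|---|
| V-cycle | $L$ | $L$ | $L^2$ |
| W-cycle | $\log L$ | $L\log L$ | $L\log^2L$ |
| Staging, $j\asymp L$ | $1$ | $L$ | $L$ |

The two methods are therefore not equally efficient in the continuum limit. Staging is cheaper by a factor of order $\log^2L$. By part (d), the W-cycle already has the best possible order among all sequences of multigrid sweeps. Part (a) also proves that the optimal segment length is of order $L$, as observed in [4].

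The small exponents fitted for the W-cycle in [4] are naturally read as effective exponents of a logarithm. Anharmonicity is not needed for this growth, since the lower bound includes the harmonic oscillator with heat-bath updates. In one dimension, with coarsening factor two, the free-field statement recalled in [7] thus holds only in the sense that $z=0$. The trial function of Section 3.3 shows the cause: coarse moves alter only a few fixed links, and these changes must pass through all $n$ levels to reach a typical link. We expect the same mechanism to account for the $\sigma$-model data of [7], but have not proved this.

Staging has a weakness of its own. By part (b), no segment length gives a spectral gap uniform in $L$. For $j\asymp L$ the paths responsible are rare enough to leave $\tau$ bounded, but they can trap a badly initialized run.

Our constants depend on $\beta$ and $V$ and are not sharp. In particular, they do not locate the grid size beyond which $\tau_{\rm w}$ exceeds $\tau_{\rm s}$. We have also not proved a matching upper bound $\tau_{\rm s}\le C(L/j)^2$ for $j\ll L$.

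## References

[1] J. Goodman and A. D. Sokal, Phys. Rev. D **40** (1989) 2035.

[2] W. Janke and T. Sauer, Chem. Phys. Lett. **201** (1993) 499.

[3] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **30** (1984) 2555; M. Sprik, M. L. Klein and D. Chandler, Phys. Rev. B **31** (1985) 4234.

[4] W. Janke and T. Sauer, *Multigrid method versus staging algorithm for PIMC simulations*, cond-mat/9605108.

[5] W. Janke and T. Sauer, *Optimal energy estimation in path-integral Monte Carlo simulations*, cond-mat/9710117.

[6] Y. Kazashi, E. H. Müller and R. Scheichl, *Multigrid Monte Carlo revisited: theory and Bayesian inference*, arXiv:2407.12149.

[7] T. Mendes and A. D. Sokal, *Multi-grid Monte Carlo IV*, hep-lat/9503024.

[8] Y. Notay, SIAM J. Numer. Anal. **45** (2007) 1035.

[9] M. Mider, P. A. Jenkins, M. Pollock and G. O. Roberts, arXiv:2009.10440.

[10] M. Hairer, A. M. Stuart and S. J. Vollmer, Ann. Appl. Probab. **24** (2014) 2455.

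[11] N. Bou-Rabee and A. Eberle, arXiv:1909.07962; X. Ye and Z. Zhou, arXiv:2307.06510.

[12] P. H. Baxendale, Ann. Appl. Probab. **15** (2005) 700; D. Rudolf and M. Ullrich, Electron. Commun. Probab. **18** (2013), no. 49.

[13] J. Xu and L. Zikatanov, J. Amer. Math. Soc. **15** (2002) 573.

[14] L.-J. Huang and Y.-H. Mao, arXiv:2012.13895.

[15] A. Taghvaei and P. G. Mehta, IEEE Trans. Automat. Control **67** (2022) 2605; C. Andrieu, A. Lee, S. Power and A. Q. Wang, arXiv:2208.05239.

[16] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chapters 3 and 4.

[17] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74** (1994) 349.

[18] G. F. Lawler and A. D. Sokal, Trans. Amer. Math. Soc. **309** (1988) 557.
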